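# Maximizing the minimum eigenvalue over a matroid by single swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Laddha and Singh gave a randomized $n^{O(d\log d/\varepsilon^2)}$-time approximation scheme for maximizing $\lambda_{\min}(\sum_{i\in B}v_iv_i^\top)$ over the bases $B$ of a matroid. We give a short elementary proof of their theorem, with a deterministic algorithm. Local search on $\operatorname{tr}A^{-p}$ replaces the convex relaxation, pipage rounding and matrix concentration. We also obtain their theorem for general objectives, without its concavity hypothesis.

## 1. Introduction

Let $v_1,\dots,v_n\in\mathbb R^d$, let $\mathcal M=([n],\mathcal I)$ be a matroid given by an independence oracle, and let $0<\varepsilon<1$. For $U\subseteq[n]$ write
$$A_U=\sum_{i\in U}v_iv_i^\top .$$
Running times count arithmetic operations and oracle calls, and are stated for $n,d\ge2$. For $d=1$ the greedy algorithm is exact.

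**Theorem 1.** *A deterministic algorithm finds, in time $n^{O(d\log d/\varepsilon^2)}$, a basis $B$ with*
$$\lambda_{\min}(A_B)\ge(1-\varepsilon)\max_{T\in\mathcal I}\lambda_{\min}(A_T).$$

**Theorem 2.** *A deterministic algorithm finds, in time $n^{O(d\log d/\varepsilon^2)}$, a list of bases such that for every $T\in\mathcal I$, some $B$ in the list satisfies $A_B\succeq(1-\varepsilon)A_T$.*

*Consequently, let $f$ be any monotone function on positive semidefinite matrices with $f(tA)=tf(A)$ for $t\ge0$. Then the best basis in the list satisfies $f(A_B)\ge(1-\varepsilon)\max_{T\in\mathcal I}f(A_T)$.*

### Previous results

Brown, Laddha and Singh [BLS, Theorem 1] proved Theorem 1 with a randomized algorithm that succeeds with probability $1-d^{-4}$. They proved the same guarantee for every *concave*, monotone, homogeneous $f$ given by value and first-order oracles [BLS, Theorem 2]. I know of no other proof of these results. When $d$ is part of the input, no polynomial-time $2^{\operatorname{poly}(d)}$-approximation for $\lambda_{\min}$ exists unless P = NP, even for partition matroids [BX].

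The proof in [BLS] first guesses a small subset of the optimum, relative to which the other vectors of the optimum are short. It then solves a convex program over the matroid base polytope and applies randomized pipage rounding. The analysis of the rounding needs Tropp's matrix Chernoff estimator [Tr], which rests on Lieb's concavity theorem. It also needs Harvey and Olver's generalization of Lieb's theorem [HO].

### What is new

We keep the guess, and justify it by a short counting argument. Everything after the guess is replaced by one observation: **a basis that is locally optimal for $\operatorname{tr}A_B^{-p}$ under single swaps is already nearly optimal for $\lambda_{\min}$.**

Section 2 is the entire proof of Theorem 1. Beyond basic calculus and linear algebra, it uses only Hölder's inequality, the Cauchy–Binet formula and basis exchange. Section 3 deduces Theorem 2 with the same tools. The statements are also stronger than those of [BLS]: the algorithms are deterministic, and $f$ needs neither concavity nor a first-order oracle.

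### Credit for ingredients

Lemma 2 is the structural lemma of [BLS], which builds on [MSTX]. The counting identity in our proof of it is familiar from volume sampling [AB].

The potential is Kiefer's design criterion [Ki], and exchange algorithms for experimental design go back to Fedorov [Fe]. Under a cardinality constraint, Lau and Zhou [LZ] analyzed local search on a smoothed minimum eigenvalue. In the same setting, Lau, Wang and Zhou [LWZ] rounded a convex relaxation for $\operatorname{tr}A^{-p}$ by random exchanges, using a one-step estimate related to Lemma 1. Summing over an exchange bijection is standard in matroid local search; see, for example, [FW].

Lemma 3 is a form of spectral sparsification [SS]. Its proof borrows two-sided barriers from [BSS] and double-or-delete steps from [RR]. Enumerating sparsifiers is an idea used in [JMS].

## 2. Proof of Theorem 1

Fix the parameters
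$$\eta=\frac{\varepsilon}{4},\qquad p=\Big\lceil\frac{\ln(2d)}{\eta}\Big\rceil,\qquad \delta=\frac{\eta}{16p},\qquad k=d+\Big\lceil\frac d\delta\Big\rceil=O\Big(\frac{d\log d}{\varepsilon^2}\Big).$$
For $A\succ0$ let $\Phi(A)=\operatorname{tr}A^{-p}$. Then
$$\lambda_{\min}(A)\ge\Phi(A)^{-1/p}.\tag{1}$$

### 2.1 Two lemmas

The first lemma says that swapping two short vectors changes $\Phi$ almost linearly.

**Lemma 1.** *Let $A(t)=A+t(yy^\top-xx^\top)$ and $0<\gamma\le 1/(8p)$. Suppose that $A(t)\succ0$ and $z^\top A(t)^{-1}z\le\gamma$ for all $t\in[0,1]$ and $z\in\{x,y\}$. Put $w_z=z^\top A^{-p-1}z$. Then*
$$\Phi(A(1))-\Phi(A)\le p\,(w_x-w_y)+16p^2\gamma\,(w_x+w_y).$$

*Proof.* Write $G=A(t)^{-1}$ and $w_z(t)=z^\top G^{p+1}z$. Let $\mu$ be the maximum of $w_z(t)$ over $t\in[0,1]$ and $z\in\{x,y\}$. For $0\le a\le p$, Hölder's inequality in an eigenbasis of $G$ gives
$$z^\top G^{a+1}z\le(z^\top Gz)^{1-a/p}(z^\top G^{p+1}z)^{a/p}\le\gamma^{1-a/p}\mu^{a/p}.$$
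By Cauchy–Schwarz, the same upper bound holds for $|x^\top G^{a+1}y|$. Since $G'=G(xx^\top-yy^\top)G$, the product rule gives
$$w_z'(t)=\sum_{a=0}^{p}z^\top G^{a+1}(xx^\top-yy^\top)G^{p-a+1}z .$$
This expands into $2(p+1)\le4p$ products of two scalars, and each product has absolute value at most $\gamma\mu$. Hence $|w_z(t)-w_z|\le4p\gamma\mu\le\mu/2$, which also implies $\mu\le2(w_x+w_y)$. Therefore
$$\frac{d}{dt}\Phi(A(t))=p\big(w_x(t)-w_y(t)\big)\le p(w_x-w_y)+16p^2\gamma\,(w_x+w_y).$$
Integrate over $[0,1]$. ∎

The second lemma says that fixing $k$ vectors makes the others short.

**Lemma 2.** *If $A_T\succ0$, there is $S\subseteq T$ with $|S|\le k$, $A_S\succ0$, and $v_j^\top A_S^{-1}v_j\le\delta$ for all $j\in T\setminus S$.*

*Proof.* If $|T|\le k$, take $S=T$. Otherwise let $S$ maximize $\det A_S$ among the $k$-subsets of $T$. The maximum is positive because $k\ge d$.

Let $j\in T\setminus S$ and $U=S+j$. By Cauchy–Binet, $\det A_U$ is the sum of $\det A_D$ over the $d$-subsets $D$ of $U$. Each such $D$ omits $k+1-d$ elements of $U$, so
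$$(k+1-d)\det A_U=\sum_{i\in U}\det A_{U-i}\le(k+1)\det A_S .$$
Since $\det A_U=(1+v_j^\top A_S^{-1}v_j)\det A_S$, we get $v_j^\top A_S^{-1}v_j\le d/(k+1-d)\le\delta$. ∎

We also use Brualdi's exchange property [Br]: *for any bases $B,T$ there is a bijection $\pi:B\setminus T\to T\setminus B$ such that every $B-i+\pi(i)$ is a basis.*

(This follows from Hall's theorem. For $J\subseteq T\setminus B$, let $N$ be the set of $i\in B\setminus T$ such that $B-i+j$ is a basis for some $j\in J$. Then $N\cup(B\cap T)$ spans the independent set $J\cup(B\cap T)$, so $|N|\ge|J|$.)

### 2.2 The algorithm

Given $S$ with $A_S\succ0$, call a basis $B$ *admissible* if $S\subseteq B$ and $v_j^\top A_S^{-1}v_j\le\delta$ for all $j\in B\setminus S$.

> For each independent set $S$ with $|S|\le k$ and $A_S\succ0$:
>
> 1. Extend $S$ greedily to an admissible basis $B$. If there is none, skip $S$.
> 2. While some admissible basis $B'=B-i+j$ has $\Phi(A_{B'})<(1-\eta/n)\,\Phi(A_B)$, replace $B$ by $B'$.
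>
> Among the final bases, return one with the smallest $\Phi$. If there are none, return any basis.

**Running time.** Every admissible $B$ satisfies $A_S\preceq A_B\preceq(1+n\delta)A_S$. By monotonicity of eigenvalues, $\Phi$ therefore varies over admissible bases by a factor of at most $(1+n\delta)^p\le e^{n\eta}$. Each swap multiplies $\Phi$ by less than $e^{-\eta/n}$, so there are at most $n^2$ swaps for each $S$. The total time is $(n+1)^k\operatorname{poly}(n,d,p)=n^{O(k)}$.

**Approximation guarantee.** By monotonicity, the optimum $\lambda^*$ is attained at a basis $T$. We may assume $\lambda^*>0$. Take $S$ from Lemma 2, so that $T$ is admissible, and let $B$ be the final basis for this $S$. Write
$$A=A_B,\qquad w(U)=\sum_{i\in U}v_i^\top A^{-p-1}v_i=\operatorname{tr}(A^{-p-1}A_U).$$

Each basis $B-i+\pi(i)$ is admissible, so by the stopping rule its potential is at least $(1-\eta/n)\Phi(A)$. Along each of these swaps $A(t)\succeq A_S$, so Lemma 1 applies with $\gamma=\delta$. Summing over the at most $n$ swaps, and using $16p\delta=\eta$, gives
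$$
\begin{aligned}
-\eta\,\Phi(A)&\le p\big[(1+\eta)\,w(B\setminus T)-(1-\eta)\,w(T\setminus B)\big]\\
&\le p\big[(1+\eta)\,w(B)-(1-\eta)\,w(T)\big].
\end{aligned}
$$
Since $w(B)=\Phi(A)$ and $p\ge1$, it follows that
$$\operatorname{tr}(A^{-p-1}A_T)\le\frac{1+2\eta}{1-\eta}\,\Phi(A).\tag{2}$$

On the other hand, $A_T\succeq\lambda^*I$ and the power mean inequality give
$$\operatorname{tr}(A^{-p-1}A_T)\ge\lambda^*\operatorname{tr}A^{-p-1}\ge\lambda^*d^{-1/p}\,\Phi(A)^{1+1/p}.\tag{3}$$
We have $d^{-1/p}\ge e^{-\eta}\ge1-\eta$, so (2) and (3) yield
$$\Phi(A)^{-1/p}\ge\frac{(1-\eta)^2}{1+2\eta}\,\lambda^*\ge(1-4\eta)\lambda^*=(1-\varepsilon)\lambda^* .$$
The returned basis has potential at most $\Phi(A)$. By (1), its minimum eigenvalue is at least $(1-\varepsilon)\lambda^*$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

If we knew $A_T$, we could change coordinates to make it the identity and apply Theorem 1. It is enough to guess $A_T$ approximately, and Lemma 1 shows that few guesses are needed. Keep the parameters of Section 2, and put $\ell=400k\ge6400\,pd/\eta$.

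**Lemma 3.** *For every $T\subseteq[n]$ there is a matrix $X=\sum_{i\in R}2^{a_i}v_iv_i^\top$, with $R\subseteq T$, $|R|\le\ell$ and $a_i\in\{0,\dots,n\}$, such that*
$$(1-2\eta)A_T\preceq X\preceq(1+2\eta)A_T .$$

*Proof.* We may assume $A_T\ne0$ and $|T|>\ell$. After restricting to the range of $A_T$ and changing coordinates, $A_T=I$ in a space of dimension at most $d$.

Start with $X=A_T$. At each step we delete one term of $X$ and double another, until $\ell$ terms remain. There are at most $n$ steps, so $a_i\le n$. When $X$ has $m$ terms, we maintain
$$0\prec X\prec2I,\qquad \Psi(X):=\Phi(X)+\Phi(2I-X)\le2d\,e^{p\eta\ell/m}.\tag{4}$$
This holds at the start. For $m\ge\ell$ it gives $\Psi(X)\le e^{2p\eta}$, so (1) shows that
$$(1-2\eta)I\preceq X\preceq(1+2\eta)I.$$
It remains to preserve (4) in one step with $m>\ell$.

Write $X=\sum_{i=1}^m u_iu_i^\top$ and $W=X^{-p-1}+(2I-X)^{-p-1}$. Since $\frac12I\preceq X\preceq\frac32I$, we have $\operatorname{tr}X\le2d$ and $\operatorname{tr}(WX)\le3\Psi(X)$. Thus the $m$ numbers
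$$\|u_i\|^2/d+u_i^\top Wu_i/\Psi(X)$$
sum to at most $5$. The vectors $x,y$ giving the two smallest numbers satisfy
$$\|x\|^2,\ \|y\|^2\le\frac{10d}{m}\le\frac14,\qquad x^\top Wx+y^\top Wy\le\frac{10\,\Psi(X)}{m}.$$

Let $H=yy^\top-xx^\top$. Passing from $X$ to either of $X\pm H$ deletes one term and doubles another. For $|t|\le1$, both $X+tH$ and $2I-X+tH$ are at least $I/4$. So Lemma 1 applies at $X$ and at $2I-X$, in both directions $\pm H$, with $\gamma=40d/m\le1/(8p)$. When we add the four inequalities, the first-order terms cancel:
$$\frac{\Psi(X+H)+\Psi(X-H)}2-\Psi(X)\le16p^2\cdot\frac{40d}{m}\cdot\frac{10\,\Psi(X)}{m}\le\frac{p\eta\ell}{m^2}\,\Psi(X).$$
One of the two signs therefore multiplies $\Psi$ by at most $e^{p\eta\ell/m^2}$. This preserves (4), because $1/m+1/m^2\le1/(m-1)$. ∎

**Proof of Theorem 2.** Put an arbitrary basis in the list; this covers the case $A_T=0$. Then enumerate the $n^{O(\ell)}$ nonzero matrices $X=\sum_{i\in R}2^{a_i}v_iv_i^\top$ with $R\subseteq[n]$, $|R|\le\ell$ and $a_i\in\{0,\dots,n\}$.

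For each $X$, let $V$ be its range. Set $u_i=X^{-1/2}v_i$ if $v_i\in V$, with the inverse taken on $V$, and set $u_i=0$ otherwise. Apply Theorem 1 to the vectors $u_i$ in $V$, and add the resulting basis to the list. The total time is $n^{O(d\log d/\varepsilon^2)}$.

Now let $T\in\mathcal I$ with $A_T\neq0$, and take $X$ from Lemma 3. Then $v_i\in V$ for all $i\in T$, and $\sum_{i\in T}u_iu_i^\top\succeq I_V/(1+2\eta)$. The basis $B$ found for this $X$ therefore satisfies
$$A_B\succeq\sum_{i\in B:\,v_i\in V}v_iv_i^\top\succeq\frac{1-4\eta}{1+2\eta}\,X\succeq\frac{(1-4\eta)(1-2\eta)}{1+2\eta}\,A_T\succeq(1-2\varepsilon)A_T .$$
Running the construction with $\varepsilon/2$ in place of $\varepsilon$ proves the first assertion. The second follows from $f(A_B)\ge f((1-\varepsilon)A_T)=(1-\varepsilon)f(A_T)$. ∎
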